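\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\md}{\,{\rm d}}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\sfl}{sf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Sharp Weyl asymptotics at and between the Landau levels]
{Sharp Weyl asymptotics at and between the Landau levels
for de\,Gennes' boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the semi-classical Schr\"odinger operator with constant magnetic
field in a smooth bounded planar domain, under a de\,Gennes (Robin) condition
with variable coefficient. For every real $b$ we obtain a two-term expansion
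of the number of eigenvalues up to $bh$. The remainder is bounded, except at
certain critical energies where it is $\cO(h^{-1/4})$, and both orders are
optimal. The Landau levels themselves are included, with a bounded remainder.
The proof computes a spectral flow on the boundary.
\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $\Omega\subset\R^2$ is a connected open set whose boundary is
smooth and compact, and $A\in C^\infty(\overline\Omega;\R^2)$ satisfies
${\rm curl}\,A=1$. For $h>0$, $\alpha\geq\frac12$ and
$\gamma\in C^\infty(\partial\Omega;\R)$, let $P_{h,\Omega}^{\alpha,\gamma}$
be the self-adjoint realization of $-(h\nabla-iA)^2$ with the de\,Gennes
condition
\begin{equation}\label{bc}
\nu\cdot(h\nabla-iA)u+h^\alpha\gamma\,u=0\quad\text{on }\partial\Omega,
\end{equation}
where $\nu$ is the outer unit normal. We write $N(\alpha,\gamma\,;\,bh)$ for
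the number of its eigenvalues in $]-\infty,bh]$, counted with multiplicity.
In units of $h$, the Landau levels form the set $\Lambda=\{1,3,5,\dots\}$.
If $\Omega$ is unbounded, the essential spectrum lies in $[h,\infty[$, and
we then always assume $b<1$.

For $b<1$, the leading term of $N(\alpha,\gamma\,;\,bh)$ was found by Frank
\cite{Fr} for $\gamma\equiv0$ and by Kachmar \cite[Theorem~1.1]{Ka} in
general, with remainder $o(h^{-1/2})$; see also \cite{KN}. More is known
between the Landau levels. Two-term asymptotics for the Dirichlet problem
are proved in \cite{CFFH}. Ivrii \cite{Iv} reaches remainders as small as
$\cO(1)$ for the Dirichlet and Neumann problems, under non-degeneracy
assumptions. For constant $\gamma$ and simply connected $\Omega$, Fahs,
Le~Treust, Raymond and V\~u~Ng\d{o}c \cite{FLRV} count the eigenvalues in
windows that avoid the Landau levels and the critical values of the band
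functions. In that case they also identify the term of order one, which we
do not attempt.

At the Landau levels, of the order of $h^{-1}$ eigenvalues cluster at $bh$,
and one has to decide on which side they lie. Fournais, Frank, Goffeng,
Kachmar and Sundqvist \cite{FFGKS} proved a lower bound of Aharonov--Casher
type for $b=1$, and deduced that the Neumann count is
$\frac{|\Omega|}{2\pi h}+o(h^{-1})$. They point out in
\cite[Section~1.3]{FFGKS} that the available methods do not seem to give a
second term at $b=1,3,5,\dots$, and they obtain one for the disc with $b=1$.
The other precise counts known to us also use separation of variables: see
Baur \cite{Ba} for the Dirichlet disc at all levels, and \cite{FK,NA} for
strips and annuli with mixed conditions.

We prove one formula that covers all these energies. To state it, let
$\mu_j(g,\xi)$, $j\geq1$, be the increasing sequence of eigenvalues of
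$$-\partial_t^2+(t-\xi)^2\quad\text{in }L^2(\R_+),\qquad u'(0)=g\,u(0),$$
and put
$$\Theta_j(g)=\inf_{\xi\in\R}\mu_j(g,\xi),\qquad
k=k(b)={\rm Card}\,\big(\Lambda\,\cap\,]-\infty,b]\big),\qquad
\gamma_h=h^{\alpha-1/2}\gamma.$$
For $1\leq j\leq k$ the equation $\mu_j(g,\xi)=b$ has exactly one solution
$\xi_j(g)$ (see Lemma~\ref{lem-fact}). We define
\begin{equation}\label{defS}
\mathcal S(g,b)=\big|\{\xi\in\R:\ \mu_{k+1}(g,\xi)<b\}\big|
-\sum_{j=1}^k\xi_j(g).
\end{equation}
We call $b$ \emph{critical} if $b\notin\Lambda$ and one of the following
holds:
\begin{itemize}
\item $\alpha=\frac12$, and $b=\Theta_{k+1}(\gamma(s))$ at some
$s\in\partial\Omega$ where $\gamma'(s)=0$;
\item $\alpha>\frac12$, and $b=\Theta_{k+1}(0)$.
\end{itemize}
If $\gamma$ is constant or a Morse function, for instance, each component of
$\R\setminus\Lambda$ contains only finitely many critical energies.

\begin{thm}\label{thm1}
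Let $\alpha\geq\frac12$ and $b\in\R$, with $b<1$ if $\Omega$ is unbounded.
If $b$ is not critical, then, as $h\to0$,
\begin{equation}\label{main}
N(\alpha,\gamma\,;\,bh)=k(b)\,\frac{|\Omega|}{2\pi h}
+\frac1{2\pi\sqrt h}\int_{\partial\Omega}\mathcal S(\gamma_h(s),b)\md s
+\cO(1),
\end{equation}
where the first term is absent for $b<1$. If $b$ is critical, the same
formula holds with remainder $\cO(h^{-1/4})$.
\end{thm}

For $b<1$ the bands $j\geq2$ do not reach $b$, and $\mathcal S$ is continuous
in $g$, so Theorem~\ref{thm1} contains \cite[Theorem~1.1]{Ka}. It removes the
restriction on $b$ and sharpens the remainder $o(h^{-1/2})$. At the Landau
levels the boundary term can be computed.

\begin{thm}\label{thm2}
Let $\Omega$ be bounded, $\alpha\geq\frac12$ and $n\in\{0,1,2,\dots\}$.
Then, as $h\to0$,
\begin{equation}\label{mainL}
N\big(\alpha,\gamma\,;\,(2n+1)h\big)=(n+1)\,\frac{|\Omega|}{2\pi h}
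-\frac{h^{\alpha-1}}{2\pi}\int_{\partial\Omega}\gamma(s)\md s+\cO(1).
\end{equation}
\end{thm}

Both theorems remain true if one counts only the eigenvalues strictly below
$bh$. For $n=0$, the lower bound in (\ref{mainL}) is due to \cite{FFGKS}, and
Theorem~\ref{thm2} shows that it is sharp up to a bounded error in every
smooth bounded domain. To our knowledge, this upper bound and both bounds
for $n\geq1$ are new for general domains, already when $\gamma\equiv0$.

\begin{rem}
{\rm Neither remainder can be improved in general. The left side of
(\ref{mainL}) is an integer and the main terms are continuous and unbounded
in $h$, so $\cO(1)$ cannot be replaced by $o(1)$. For bounded $\Omega$,
$\gamma\equiv0$ and $b=\Theta_1(0)$, the main terms of (\ref{main}) vanish,
while the count is of exact order $h^{-1/4}$ by \cite{Fr} or
\cite[Theorem~1.5]{Ka}.}
\end{rem}

\begin{rem}
{\rm It is observed in \cite{Ka} that, for $\alpha>\frac12$, the leading
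term does not detect the difference from the Neumann problem. If $b$ is not
critical, $\mathcal S(\cdot,b)$ is smooth near $0$, and (\ref{main}) gives
$$N(\alpha,\gamma\,;\,bh)-N(\alpha,0\,;\,bh)
=\frac{h^{\alpha-1}}{2\pi}\,\partial_g\mathcal S(0,b)
\int_{\partial\Omega}\gamma\md s+\cO\big(1+h^{2\alpha-3/2}\big).$$}
\end{rem}

Instead of localizing the quadratic form, we let $h$ decrease and count the
eigenvalues that cross $bh$. The crossings are read from a unitary operator
on $\partial\Omega$, the Cayley transform of the Dirichlet-to-Neumann map.
This is a classical device \cite{Fri,BF}, related to Laughlin's flux argument
\cite{La}; a spectral flow in the Robin coefficient is studied in \cite{GS}.
The main point is Proposition~\ref{prop-key}, which says that this unitary
operator is within $\cO(h^{1/2})$ of its half-plane model, in norm. This
holds even at a Landau level, where there is no spectral gap in the bulk.
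There we use holomorphic functions and a first order boundary operator,
whose role at the lowest level was brought out in \cite{FFGKS}.

Section~\ref{sec-model} studies the model operators on the half-line and on
the boundary. Section~\ref{sec-proof} derives Theorem~\ref{thm1} from
Proposition~\ref{prop-key}, and proves that proposition for
$b\notin\Lambda$. Section~\ref{sec-landau} proves it for $b\in\Lambda$ and
ends with the proof of Theorem~\ref{thm2}.

\section{Analysis of the model operators}\label{sec-model}

From now on $\Omega,A,\gamma,\alpha$ and $b$ are fixed, and the constants
$c,C>0$ may depend on them. We put
$$\hbar=h^{1/2},\qquad \langle x\rangle=(1+x^2)^{1/2},\qquad
E_j=\left(j-\tfrac12\right)\pi.$$
We let $J=\{1,\dots,k\}$ if $b\in\Lambda$, and $J=\{1,\dots,k+1\}$ otherwise.

\subsection{The family of operators on the half-line}
Let $y$ be a solution of $y''=(x^2-b)y$ which is positive and square
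integrable near $-\infty$. If $b=2n+1\in\Lambda$, it is a multiple of
${\rm H}_n(x)e^{-x^2/2}$, where ${\rm H}_n$ is the Hermite polynomial. If
$b\notin\Lambda$, it has exactly $k$ zeros, and the classical asymptotics of
parabolic cylinder functions \cite[Chapter~12]{NIST} give
\begin{equation}\label{weber}
y'(x)/y(x)=|x|+\cO(|x|^{-1})\qquad(x\to\pm\infty).
\end{equation}
We introduce the Pr\"ufer variables
$$y=\rho\sin\theta,\qquad y'=\rho\cos\theta,\qquad\rho>0,\qquad
\theta(-\infty)=0.$$
The function $\psi_\xi(t)=y(\xi-t)/\rho(\xi)$ belongs to $L^2(\R_+)$ and
satisfies
\begin{equation}\label{psi}
-\psi_\xi''+(t-\xi)^2\psi_\xi=b\psi_\xi,\qquad
\psi_\xi(0)=\sin\theta(\xi),\qquad-\psi_\xi'(0)=\cos\theta(\xi).
\end{equation}
By Sturm's oscillation theorem,
\begin{equation}\label{sturm}
{\rm sign}\big(b-\mu_j(g,\xi)\big)
={\rm sign}\big(\theta(\xi)-\arctan g-E_j\big).
\end{equation}
The first part of the next lemma restates, in terms of $\theta$, the known
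shape of the band functions (cf.\ \cite[Proposition~1.1]{FLRV}).

\begin{lem}\label{lem-theta}
The derivative $\theta'$ is bounded, $0<\theta<(k+1)\pi$, and
$\theta(+\infty)=k\pi$. If $b\in\Lambda$, then $\theta'>0$. If
$b\notin\Lambda$, then $\theta$ has a single critical point $\xi_*$, which is
a non-degenerate maximum, and
\begin{equation}\label{decay}
\langle\xi\rangle|\psi_\xi(t)|+|\psi_\xi'(t)|\leq Ce^{-ct(t+|\xi|)},
\qquad\forall~t\geq0,\ \xi\in\R.
\end{equation}
\end{lem}
\paragraph{\bf Proof.}
We have $\theta'=\cos^2\theta+(b-x^2)\sin^2\theta$ and
$|\sin\theta|\leq C\langle x\rangle^{-1}$. Hence $\theta'$ is bounded, and
$\theta$ crosses the multiples of $\pi$ only upwards. If $b\in\Lambda$, then
$y$ has $k-1$ zeros and $\cot\theta\to-\infty$ at $+\infty$. Otherwise $y$
has $k$ zeros and $\cot\theta\to+\infty$. This gives the range and the limit
of $\theta$.

The function $\mathcal E=\rho^2\theta'=y'^2+(b-x^2)y^2$ tends to $0$ at
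$-\infty$, and $\mathcal E'=-2xy^2$. So $\mathcal E$ is positive on
$]-\infty,0]$ and strictly decreasing on $\R_+$. Its limit at $+\infty$ is
$0$ if $b\in\Lambda$, and $-\infty$ otherwise. In the second case it has one
zero $\xi_*>0$. This zero is simple, since $y(\xi_*)=0$ would imply
$\mathcal E(\xi_*)>0$.

For $b\notin\Lambda$, (\ref{weber}) gives
$\rho'/\rho=(1+x^2-b)\sin\theta\cos\theta\geq|x|-C$ on $\R$. Also
$\int_{\xi-t}^\xi|x|\md x\geq ct(t+|\xi|)$. Thus
$\rho(\xi-t)/\rho(\xi)\leq e^{Ct-ct(t+|\xi|)}$. Since
$|\sin\theta(\xi-t)|\leq C\langle t\rangle\langle\xi\rangle^{-1}$, we get
(\ref{decay}) with a smaller $c$.\hfill$\Box$\\

\begin{lem}\label{lem-fact}
There are smooth real functions $\xi_1,\dots,\xi_k$ and, if
$b\notin\Lambda$, $p$ and $V$ on $\R$ such that, with
$$q_j(g,\xi)=\xi-\xi_j(g)\quad(j\leq k),\qquad
q_{k+1}(g,\xi)=V(g)-(\xi-p(g))^2,$$
we have
\begin{equation}\label{fact}
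\theta(\xi)-\arctan g-E_j=e_j(g,\xi)^2\arctan q_j(g,\xi),\qquad j\in J.
\end{equation}
The functions $e_j$ are smooth and have limits as $\xi\to\pm\infty$. For $g$
in a compact set, $e_j\geq c$, and all the derivatives $\partial_g^me_j$,
$\partial_g^m\partial_\xi e_j$ $(m\geq0)$ are bounded. The function $V$ has a
single zero $g_*$, which is simple, and $\Theta_{k+1}(g_*)=b$.
\end{lem}
\paragraph{\bf Proof.}
For $j\leq k$ we have $0<E_j+\arctan g<k\pi$. By Lemma~\ref{lem-theta}, the
left side of (\ref{fact}) has a single zero $\xi_j(g)$, and $\theta'>0$
there.

Let $j=k+1\in J$. As $k\pi<\theta(\xi_*)<(k+1)\pi$, we may define $g_*$ by
$\arctan g_*=\theta(\xi_*)-E_{k+1}$. Then $\Theta_{k+1}(g_*)=b$ by
(\ref{sturm}). The left side of (\ref{fact}) is negative for $g>g_*$. For
$g<g_*$ it has two simple zeros, which we write as $p(g)\pm\sqrt{V(g)}$. By
the Weierstrass preparation theorem at $(g_*,\xi_*)$, the functions $p$ and
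$V$ extend analytically across $g_*$, and near that point the left side is a
positive analytic multiple of $q_{k+1}$. Its $g$-derivative is negative, so
$V'(g_*)<0$. We continue $p$ and $V$ smoothly to all $g>g_*$, keeping $V<0$.

In each case the quotient of the left side by $\arctan q_j$ is smooth and
positive on $\R^2$. The numerator and the denominator have non-zero limits as
$\xi\to\pm\infty$, and their derivatives $\partial_g^m$,
$\partial_g^m\partial_\xi$ are bounded, locally uniformly in $g$. The bounds
on $e_j$ follow.\hfill$\Box$\\

By (\ref{sturm}) and (\ref{fact}), the $\xi_j$ are those of (\ref{defS}), and
\begin{equation}\label{S2}
\mathcal S(g,b)=2\sqrt{V(g)_+}-\sum_{j=1}^k\xi_j(g),
\end{equation}
where the first term is absent when $b\in\Lambda$.

\subsection{The model operator on the boundary}\label{sub-bd}
Let $s$ be the arc length and $\tau$ the unit tangent of $\partial\Omega$,
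oriented so that $\Omega$ lies on the left. In $L^2(\partial\Omega)$ we
consider the self-adjoint operators
\begin{equation}\label{defD}
D=\hbar^{-1}(ih\partial_s+A\cdot\tau),\qquad
T_h=\theta(D)-\beta_h,\quad\text{where }\beta_h=\arctan\gamma_h.
\end{equation}
They act separately on the components of $\partial\Omega$, so in this
subsection we fix one component $\Gamma$, of length $L$. The eigenvalues of
$D$ on $\Gamma$ are
\begin{equation}\label{specD}
\frac{2\pi\hbar}L(\ell+\Phi_\Gamma),\quad\ell\in\mathbb Z,\qquad
\Phi_\Gamma=\frac1{2\pi h}\int_\Gamma A\cdot\tau\md s.
\end{equation}
The eigenfunctions are the functions $e^{-2\pi i\ell s/L}$ multiplied by a
common unimodular factor, which depends continuously on $h$.

Given a function $\sigma(s,\xi)=\sum_m\sigma_m(\xi)e^{2\pi ims/L}$, we put
$$\Op(\sigma)=\sum_{m\in\mathbb Z}e^{2\pi ims/L}\sigma_m(D).$$
Then $\|\Op(\sigma)\|\leq C\sup(|\sigma|+|\partial_s^2\sigma|)$. Suppose that
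all the derivatives $\partial_s^m$ and $\partial_s^m\partial_\xi$ $(m\geq0)$
of $\sigma$ and $\tilde\sigma$ are bounded uniformly in $h$. The identity
$F(D)e^{2\pi ims/L}=e^{2\pi ims/L}F(D-2\pi\hbar m/L)$ then gives, in operator
norm,
\begin{equation}\label{calc}
\Op(\sigma)\Op(\tilde\sigma)=\Op(\sigma\tilde\sigma)+\cO(\hbar),\qquad
\Op(\sigma)^*=\Op(\bar\sigma)+\cO(\hbar).
\end{equation}
We compare $T_h$ with the differential operators
$$Q_j=D-\xi_j(\gamma_h)\quad(j\leq k),\qquad
Q_{k+1}=V(\gamma_h)-\big(D-p(\gamma_h)\big)^2.$$

\begin{lem}\label{lem-congr}
For $j\in J$ and small $h$, we have
$$T_h-E_j=K_j\big(\arctan Q_j+R_j\big)K_j,$$
where $K_j$ and $R_j$ are self-adjoint, $c\leq K_j\leq C$ and
$\|R_j\|\leq C\hbar$. The operators $T_h$, $K_j$, $\arctan Q_j$ and $R_j$ are
norm continuous in $h$.
\end{lem}
\paragraph{\bf Proof.}
We evaluate $q_j$ and $e_j$ at $g=\gamma_h(s)$, noting that $\gamma_h$ is
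bounded in $C^\infty(\Gamma)$. For real $|t|\geq1$ let $f=(q_j-it)^{-1}$. For
$m\geq1$, the derivative $\partial_s^mf$ is $\cO(t^{-2})$ if $j\leq k$, and
$\cO\big(\langle\xi\rangle(|t|+\xi^2)^{-2}\big)$ if $j=k+1$. From
$D\Op(f)=\Op(\xi f+i\hbar\partial_sf)$ we get
$(Q_j-it)\Op(f)=1+\cO(\hbar/|t|)$. Therefore
$$(Q_j-it)^{-1}=\Op\big((q_j-it)^{-1}\big)+\cO(\hbar t^{-2}).$$
Since $\arctan x=\frac12\int_1^\infty\big((x-it)^{-1}+(x+it)^{-1}\big)\md t$,
it follows that
$$\arctan Q_j=\Op(\arctan q_j)+\cO(\hbar).$$
We take $K_j=\Op(\sqrt{e_j})^*\Op(\sqrt{e_j})$. The bounds on $K_j$ and $R_j$
follow from (\ref{calc}) and (\ref{fact}).

The continuity of $T_h$ and $K_j$ follows from the explicit diagonalization
of $D$, because $\theta$ and $e_j$ have limits as $\xi\to\pm\infty$. The same
argument applies to $\arctan Q_j$ for $j\leq k$. Finally $Q_{k+1}$ is bounded
above and is continuous in $h$ in the norm resolvent sense.\hfill$\Box$\\

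\begin{lem}\label{lem-1D}
Let $b\notin\Lambda$ and $t\in\R$. The number of eigenvalues of $Q_{k+1}$ in
$[-t\hbar,\infty[$ equals
$$\frac1{\pi\hbar}\int_\Gamma\sqrt{V(\gamma_h(s))_+}\md s+\cO(\hbar^{-1/2}).$$
If $b$ is not critical, the remainder is $\cO(1)$.
\end{lem}
\paragraph{\bf Proof.}
The arguments are classical, and we include them because the potential
depends on $h$. Put $v=V(\gamma_h)+t\hbar$, which is bounded in $C^2$. We
count the non-positive eigenvalues of $(D-p(\gamma_h))^2-v$. On any arc, this
operator is gauge equivalent to $-\hbar^2\partial_s^2-v$.

The total variation of $\sqrt{v_+}$ is bounded. Indeed, let $I$ be a
component of $\{v>0,\ v'\neq0\}$. The endpoint of $I$ at which $v$ is larger
is a critical point of $v$. So $v$ varies by at most $C|I|^2$ on $I$, and
$\sqrt v$ by at most $C|I|$. Dirichlet--Neumann bracketing on arcs of length
comparable to $\hbar^{1/2}$ now gives the count
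$(\pi\hbar)^{-1}\int\sqrt{v_+}\md s+\cO(\hbar^{-1/2})$. Dropping $t\hbar$
changes the integral by $\cO(\hbar^{1/2})$.

Suppose that $b$ is not critical. By Lemma~\ref{lem-fact},
$|v|+|v'|\geq c$ for small $h$, so dropping $t\hbar$ changes the integral by
$\cO(\hbar)$ only. We impose Dirichlet conditions at one fixed point and at
the boundedly many points where $v\in\{0,\hbar^{2/3}\}$. This changes the
count by $\cO(1)$. The arcs where $v\leq0$ contribute nothing. The arcs where
$0\leq v\leq\hbar^{2/3}$ have length $\cO(\hbar^{2/3})$, and they contribute
$\cO(1)$ both to the count and to $\hbar^{-1}\int\sqrt v\md s$. On each
remaining arc $I$ the count is $\pi^{-1}\int_I\omega'\md s+\cO(1)$, where the
Pr\"ufer angle $\omega$ solves
$$\omega'=\frac{\sqrt v}\hbar+\frac{v'}{4v}\sin2\omega.$$
We write
$$\frac{v'}v\sin2\omega=\frac{\hbar v'}{v^{3/2}}
\Big(\omega'-\frac{v'}{4v}\sin2\omega\Big)\sin2\omega$$
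and integrate the term containing $\omega'$ by parts. The integral over $I$
is then bounded in absolute value by
$C\hbar\big(\sup_Iv^{-3/2}+\int_Iv^{-5/2}\md s\big)=\cO(1)$.\hfill$\Box$\\

\section{Proof of Theorem~\ref{thm1}}\label{sec-proof}

We rescale the operator and the normal derivative by setting
$$\Pi=\hbar^{-1}(-ih\nabla-A),\qquad H=\Pi_1^2+\Pi_2^2,\qquad
\cN u=i\nu\cdot\Pi u\big|_{\partial\Omega}.$$
Then $h^{-1}P_{h,\Omega}^{\alpha,\gamma}$ is the realization of $H$ with the
condition $\cN u+\gamma_hu=0$, and $D=-\tau\cdot\Pi$. The symbols
$\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\partial\Omega)$,
and we add the subscript $\Omega$ for $L^2(\Omega)$. Green's formula reads
\begin{equation}\label{green}
\langle Hu,w\rangle_\Omega-\langle u,Hw\rangle_\Omega
=\hbar\big(\langle u,\cN w\rangle-\langle\cN u,w\rangle\big).
\end{equation}
By a \emph{solution} we mean a function $u\in C^\infty(\overline\Omega)$ such
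that $u,\Pi u\in L^2(\Omega)$ and $Hu=bu$. No boundary condition is imposed.

\begin{prop}\label{prop-key}
There exist $C,h_0>0$ such that, for all $h\in\,]0,h_0]$ and all solutions
$u$,
\begin{equation}\label{key}
\big\|\cos\theta(D)\,u-\sin\theta(D)\,\cN u\big\|
\leq C\hbar\big(\|u\|+\|\cN u\|\big).
\end{equation}
\end{prop}

We first deduce Theorem~\ref{thm1} from this estimate. For this we recall the
spectral flow. Let $(B_t)$ be a norm continuous path of bounded self-adjoint
operators with $0\notin\sigma_{\rm ess}(B_t)$. Choose a subdivision $(t_i)$
of the path and small $c_i>0$ such that, for $t$ between $t_{i-1}$ and $t_i$,
we have $c_i\notin\sigma(B_t)$ and
$[0,c_i]\cap\sigma_{\rm ess}(B_t)=\emptyset$. The integer
$$\sfl(B)=\sum_i\Big({\rm rank}\,\mathbf 1_{[0,c_i]}(B_{t_i})
-{\rm rank}\,\mathbf 1_{[0,c_i]}(B_{t_{i-1}})\Big)$$
does not depend on these choices. It is additive under concatenation and
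invariant under homotopies with fixed endpoints \cite{Ph}. The same holds for
paths of unitary operators with $-1\notin\sigma_{\rm ess}$, the interval
$[0,c_i]$ being replaced by the arc $\{-e^{2ic}:0\leq c\leq c_i\}$; see
\cite{BF}.

Below, paths are parametrized by the semi-classical parameter, which
decreases from a small fixed $h_0$ to $h$.

\begin{lem}\label{lem-stab}
Let $B_h$ and $B'_h$ be norm continuous families of bounded self-adjoint
(resp.\ unitary) operators with $\|B_h-B'_h\|\leq C\hbar$. Assume that
$\sigma_{\rm ess}(B_h)$ stays at a fixed distance from $0$ (resp.\ $-1$).
Then, if $h_0$ is small,
$$|\sfl(B)-\sfl(B')|\leq\mathfrak n(h)+\mathfrak n(h_0),$$
where $\mathfrak n(h)$ is the number of eigenvalues of $B_h$ within distance
$2C\hbar$ of $0$ (resp.\ $-1$).
\end{lem}
\paragraph{\bf Proof.}
We join $B_h$ to $B'_h$ by $B_h+t(B'_h-B_h)$, resp.\ by
$B_h\exp\big(t\log(B_h^{-1}B'_h)\big)$, with $0\leq t\leq1$. By homotopy
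invariance, $\sfl(B)-\sfl(B')$ is the difference of the flows along the
connecting paths at $h$ and at $h_0$. Along such a path, the analytic
eigenvalue branches near $0$ (resp.\ $-1$) have speed at most $2C\hbar$. Only
those which start within distance $2C\hbar$ can contribute, each by at most
one.\hfill$\Box$\\

\paragraph{\bf Proof of Theorem~\ref{thm1}.}
Put $\mathcal R=\hbar^{-1/2}$ if $b$ is critical, and $\mathcal R=1$
otherwise.

\smallskip\noindent
{\it Step 1. A unitary operator on the boundary.}
For $f\in L^2(\partial\Omega)$ consider, in the weak sense, the problem
$$Hu=bu\quad\text{in }\Omega,\qquad\cN u-iu=f\quad\text{on }\partial\Omega.$$
It is Fredholm of index zero, because $b$ is not in the essential spectrum of
the Neumann realization and the trace map is compact. For any weak solution,
$\langle\cN u,u\rangle$ is real, so
\begin{equation}\label{isom}
\|\cN u\pm iu\|^2=\|\cN u\|^2+\|u\|^2.
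\end{equation}
If $f=0$, the Cauchy data of $u$ vanish, and $u=0$ by unique continuation.
The problem is therefore uniquely solvable, and we define
$$U_hf=\cN u+iu=f+2iu|_{\partial\Omega}.$$
This operator is isometric and $U_h-1$ is compact, so $U_h$ is unitary.

If $\Omega$ is bounded, the forms involved have the fixed domain
$H^1(\Omega)$ and depend continuously on $h$. Hence $U_h$ is norm continuous
in $h$, and the eigenvalues of the Robin realizations are continuous. The
same holds for unbounded $\Omega$. To see this, choose a gauge in which
$A=(\frac12+\delta|x|^{-2})(-x_2,x_1)$ near infinity, with $\delta$ constant.
Then, locally in $h$, change variables by diffeomorphisms equal to the
identity near $\partial\Omega$ and to $x\mapsto\hbar x$ near infinity. The
forms now have a common domain and depend continuously on $h$.

For smooth $f$, the function $u$ is a solution in the above sense, and
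$$e^{-i\theta(D)}U_hf-e^{i\theta(D)}f
=2i\big(\cos\theta(D)\,u-\sin\theta(D)\,\cN u\big).$$
By (\ref{key}) and (\ref{isom}), $U_h=e^{2i\theta(D)}+\cO(\hbar)$. Since
$[\theta(D),\beta_h]=\cO(\hbar)$ by (\ref{calc}), we obtain
\begin{equation}\label{WT}
W_h:=e^{-2i\beta_h}U_h=e^{2iT_h}+\cO(\hbar).
\end{equation}
The essential spectrum of $W_h$ is the range of $e^{-2i\beta_h}$, which stays
at a fixed distance from $-1$. By (\ref{WT}), so does that of $e^{2iT_h}$ for
small $h$.

\smallskip\noindent
{\it Step 2. The counting function as a spectral flow.}
For small $|c|$, let $H_c$ be the realization of $H$ with the condition
$\cN u+\tan(\beta_h+c)u=0$, and let $N_c(h)$ be the number of its eigenvalues
in $]-\infty,b]$. With $f=\cN u-iu$, this condition is equivalent to
$W_hf=-e^{2ic}f$. Thus
$$\dim\ker(H_c-b)=\dim\ker(W_h+e^{2ic}).$$
The eigenvalues of $H_c$ increase strictly with $c$, by the
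Feynman--Hellmann formula and unique continuation. For $c>0$ it follows that
$$N_0(h)-N_c(h)=\sum_{0\leq c'<c}\dim\ker\big(W_h+e^{2ic'}\big).$$
Moreover $N_c$ is constant on every interval of values of $h$ on which
$-e^{2ic}\notin\sigma(W_h)$. The definition of the spectral flow now gives
\begin{equation}\label{Nsf}
N(\alpha,\gamma\,;\,bh)=N_0(h)=N_0(h_0)+\sfl(W).
\end{equation}

\smallskip\noindent
{\it Step 3. Reduction to the operators $Q_j$.}
On a component $\Gamma$ and for $j\leq k$, the eigenvalues of $Q_j$ are, as
in (\ref{specD}),
\begin{equation}\label{specQ}
\frac{2\pi\hbar}L\Big(\ell+\Phi_\Gamma
-\frac1{2\pi\hbar}\int_\Gamma\xi_j(\gamma_h)\md s\Big),\qquad
\ell\in\mathbb Z.
\end{equation}
By this formula and Lemma~\ref{lem-1D}, for any fixed $C$, each $Q_j$ has
$\cO(\mathcal R)$ eigenvalues in $[-C\hbar,C\hbar]$. The same is true of
$T_h-E_j$. Indeed, by Lemma~\ref{lem-congr},
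$$\|(T_h-E_j)f\|\leq C\hbar\|f\|\quad\Longrightarrow\quad
\|(\arctan Q_j)K_jf\|\leq C'\hbar\|K_jf\|.$$
By Lemma~\ref{lem-theta}, the spectrum of $T_h$ stays at a fixed distance
from the points $E_j$ with $j\in\mathbb Z\setminus J$. So $e^{2iT_h}$ has
$\cO(\mathcal R)$ eigenvalues within $C\hbar$ of $-1$. From (\ref{WT}) and
Lemma~\ref{lem-stab} we get
$$\sfl(W)=\sfl(e^{2iT})+\cO(\mathcal R)
=\sum_{j\in J}\sfl(T-E_j)+\cO(\mathcal R).$$
Next we deform $K_j$ linearly to the identity in Lemma~\ref{lem-congr}. At
each end of the path the dimension of the kernel stays constant during this
deformation, so the spectral flow does not change. Removing $R_j$ by
Lemma~\ref{lem-stab}, we arrive at
\begin{equation}\label{sfQ}
\sfl(W)=\sum_\Gamma\sum_{j\in J}\sfl(\arctan Q_j)+\cO(\mathcal R).
\end{equation}

\smallskip\noindent
{\it Step 4. Conclusion.}
For $j\leq k$, (\ref{specQ}) gives
$$\sfl(\arctan Q_j)=\Phi_\Gamma
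-\frac1{2\pi\hbar}\int_\Gamma\xi_j(\gamma_h)\md s+\cO(1).$$
For $j=k+1$, the flow is the number of non-negative eigenvalues of $Q_{k+1}$
at $h$, minus the same number at $h_0$. By Lemma~\ref{lem-1D} it equals
$$\frac1{2\pi\hbar}\int_\Gamma2\sqrt{V(\gamma_h)_+}\md s+\cO(\mathcal R).$$
If $k\geq1$, then $\Omega$ is bounded and
$\sum_\Gamma\Phi_\Gamma=|\Omega|/(2\pi h)$ by Stokes' formula. The theorem
follows from (\ref{Nsf}), (\ref{sfQ}) and (\ref{S2}).

Finally, (\ref{WT}) and Step~3 give $\dim\ker(W_h+1)=\cO(\mathcal R)$. This
is the multiplicity of $bh$, so the same expansion holds for the number of
eigenvalues strictly below $bh$.\hfill$\Box$\\

\paragraph{\bf Proof of Proposition~\ref{prop-key} for $b\notin\Lambda$.}
Let $u$ be a solution with $\|u\|+\|\cN u\|\leq1$.

\smallskip\noindent
{\it Step 1.} We show that
\begin{equation}\label{interior}
\|u\|_\Omega\leq C\hbar^{1/2}.
\end{equation}
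Take a finite partition of unity on $\overline\Omega$, independent of $h$ and
with bounded derivatives, such that $A$ is gauge equivalent to
$A_0=\frac12(-x_2,x_1)$ near the support of each of its members $\chi$. We
estimate $\chi u$ in that gauge. Since $b\notin\Lambda$, we may solve
$(H-b)w=\mathbf 1_\Omega\chi u$ in $L^2(\R^2)$, with the potential $A_0$. The
$L^2(\R^2)$ norms of $w$, $\Pi_iw$ and $\Pi_i\Pi_jw$ are at most
$C\|\chi u\|_\Omega$. The trace inequality
$\hbar\|v\|^2\leq C(\|v\|_\Omega^2+\|\Pi v\|_\Omega^2)$ then gives
$$\|w\|+\|\cN w\|\leq C\hbar^{-1/2}\|\chi u\|_\Omega.$$
We apply (\ref{green}) to $\chi u$ and $w$, and find
$$\|\chi u\|_\Omega\leq C\|[H,\chi]u\|_\Omega+C\hbar^{1/2}
\leq C\hbar\big(\|\Pi u\|_\Omega+\|u\|_\Omega\big)+C\hbar^{1/2}.$$
Also $\|\Pi u\|_\Omega^2=b\|u\|_\Omega^2+\hbar\langle\cN u,u\rangle$. Summing
over $\chi$ yields (\ref{interior}) for small $h$.

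\smallskip\noindent
{\it Step 2.} We use the coordinates $(s,t)$ and the gauge of the appendix,
in which $\hbar t$ is the distance to the boundary. Let $f$ be a finite
linear combination of eigenfunctions of $D$. Using the functional calculus of
$D$, we put
$$w_0(\cdot,t)=\psi_D(t)f,\qquad w=\chi_0(\hbar t)\,w_0,$$
where $\chi_0$ is a fixed cut-off function with small support, equal to $1$
near $0$. By (\ref{psi}), we have $w=\sin\theta(D)f$ and
$\cN w=\cos\theta(D)f$ on $\partial\Omega$, and
$\big(-\partial_t^2+(t-D)^2-b\big)w_0=0$. By (\ref{Herr}),
$$|(H-b)w|\leq C\hbar\big(|\partial_tw_0|+t|D^2w_0|
+\langle t\rangle^2|Dw_0|+\langle t\rangle^3|w_0|\big).$$
By (\ref{decay}) and the spectral theorem, each of the four terms has
$L^2(\md s)$ norm at most $Ce^{-ct^2}\|f\|$. The area element is at most
$C\hbar\md s\md t$, so $\|(H-b)w\|_\Omega\leq C\hbar^{3/2}\|f\|$. Now
(\ref{green}) and (\ref{interior}) give
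$$\big|\langle\cos\theta(D)u-\sin\theta(D)\cN u,f\rangle\big|
=\hbar^{-1}\big|\langle u,(H-b)w\rangle_\Omega\big|\leq C\hbar\|f\|.$$
Such functions $f$ are dense, and (\ref{key}) follows.\hfill$\Box$\\

\section{The Landau levels}\label{sec-landau}

In this section $\Omega$ is bounded and $b=2n+1$. Estimate (\ref{interior})
now fails, since a solution may be exponentially larger in $\Omega$ than on
$\partial\Omega$. We show instead that the left side of (\ref{key}) is
controlled by the trace of $a^{n+1}u$, where $a$ is the lowering operator. We
then bound this trace by pairing $u$ with a second exact solution.

\subsection{Ladder operators and their traces}
We identify $\R^2$ with $\mathbb C$, so that $\nu=\nu_1+i\nu_2$, $\tau=i\nu$
and $\partial_s\nu=i\kappa\nu$, where $\kappa$ is the curvature. The
differential operators
$$a=i(\Pi_1+i\Pi_2),\qquad a^\dagger=-i(\Pi_1-i\Pi_2)$$
satisfy $a^\dagger a=H-1$ and $[a,a^\dagger]=2$. On $\partial\Omega$ we have
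\begin{equation}\label{abd}
\bar\nu\,a=D+\cN,\qquad\nu\,a^\dagger=D-\cN.
\end{equation}
If $u$ is a solution, the commutation relation gives
\begin{equation}\label{ladder}
a^\dagger a^{j}u=2(n-j+1)\,a^{j-1}u,\qquad j\geq1.
\end{equation}
Put $u_j=\bar\nu^ja^ju|_{\partial\Omega}$. We add the two identities
(\ref{abd}), apply the sum to $a^ju$, and use
$\bar\nu^jD\nu^j=D-j\hbar\kappa$. The result is the recurrence
\begin{equation}\label{rec}
u_1=Du+\cN u,\qquad
u_{j+1}=2(D-j\hbar\kappa)u_j-2(n-j+1)u_{j-1}\quad(1\leq j\leq n).
\end{equation}
For $m\in\mathbb Z$ let $\|f\|_m=\|\langle D\rangle^mf\|$. Multiplication by
a fixed smooth function $\chi$ is bounded in each of these norms, uniformly
in $h$, because $[D,\chi]=i\hbar\chi'$. We set
$$X(u)=\|u_0\|+\|u_1\|_{-1}.$$

\begin{lem}\label{lem-rec}
Every solution $u$ has the following properties.
\begin{enumerate}
\item[(i)] $\|u_{n+1}\|_{-n-1}\leq CX(u)$.
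\item[(ii)] If $u_{n+1}=0$, then $\|u_1\|\leq CX(u)$.
\item[(iii)] $\|\cos\theta(D)u-\sin\theta(D)\cN u\|
\leq C\|u_{n+1}\|_{-n-1}+C\hbar X(u)$.
\end{enumerate}
\end{lem}
\paragraph{\bf Proof.}
By induction from (\ref{rec}), $\|u_j\|_{-j}\leq CX(u)$ for $j\leq n+1$. This
proves (i), and also gives $\|u_{j+1}-2Du_j\|_{-j}\leq CX(u)$ for
$1\leq j\leq n$. By telescoping,
$$\|u_{n+1}-(2D)^nu_1\|_{-n}\leq CX(u).$$
Since $\|u_1\|\leq C\big(\|D^nu_1\|_{-n}+\|u_1\|_{-1}\big)$, we obtain (ii).

For (iii), consider the scalar recurrence
$$y_0=x_0,\qquad y_1=\xi x_0+x_1,\qquad
y_{j+1}=2\xi y_j-2(n-j+1)y_{j-1}\quad(1\leq j\leq n).$$
It gives $y_{n+1}=r_0(\xi)x_0+r_1(\xi)x_1$, with real polynomials $r_0,r_1$
of degrees $n+1$ and $n$. The map $(x_0,x_1)\mapsto(y_n,y_{n+1})$ is
invertible, so $r_0$ and $r_1$ have no common zero. By Hermite's equation,
$y_j={\rm H}_n^{(j)}(\xi)e^{-\xi^2/2}$ solves the recurrence. For this
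solution $y_{n+1}=0$, and $(x_0,x_1)$ is a non-zero multiple of
$(\sin\theta(\xi),\cos\theta(\xi))$. Consequently
$$(r_0,r_1)=r\,(\cos\theta,-\sin\theta),\qquad
|r(\xi)|=\sqrt{r_0(\xi)^2+r_1(\xi)^2}\geq c\langle\xi\rangle^{n+1}.$$
The recurrence (\ref{rec}) differs from the scalar one, taken at $\xi=D$,
only by the terms $2j\hbar\kappa u_j$. Another induction gives
$$\|u_{n+1}-r_0(D)u-r_1(D)\cN u\|_{-n-1}\leq C\hbar X(u),$$
and (iii) follows.\hfill$\Box$\\

\subsection{A companion solution}
The next lemma is the only place where the global geometry of $\Omega$ enters
this section. It does so through Hopf's lemma.

\begin{lem}\label{lem-comp}
There exist $c,C,h_0>0$ with the following property. For $h\leq h_0$ and
every solution $u$ with $\|u\|+\|\cN u\|\leq1$, there is a solution $w$ such
that $a^{n+1}w=a^{n+1}u$ in $\Omega$ and
\begin{equation}\label{comp}
\langle Dw,w\rangle\geq\frac c\hbar\big(\|w\|+\|a^\dagger w\|\big)^2-C\hbar.
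\end{equation}
\end{lem}
\paragraph{\bf Proof.}
Let $G=a^{n+1}u$. By (\ref{ladder}), $a^\dagger G=0$. Suppose that
$v\in C^\infty(\overline\Omega)$ solves $av=G$. Then $a^\dagger av=0$, and
$a(a^\dagger)^jv=2j(a^\dagger)^{j-1}v$ for $j\geq1$. Hence
\begin{equation}\label{defw}
w=(2^nn!)^{-1}(a^\dagger)^nv
\end{equation}
is a solution with $a^{n+1}w=G$. It remains to choose $v$ so that
(\ref{comp}) holds.

\smallskip\noindent
{\it Step 1. Expansion of $G$.}
Let $\phi$ solve $\Delta\phi=1$ in $\Omega$, with $\phi=0$ on
$\partial\Omega$. Then $\phi<0$ in $\Omega$, and $\partial_\nu\phi>0$ on
$\partial\Omega$ by Hopf's lemma. Choose a point $z_i$ inside each hole of
$\Omega$ and put
$$\varphi=\phi+h\sum_i\delta_i\log|z-z_i|.$$
We choose $\delta_i=\delta_i(h)\in[0,1[$ so that the periods of the curl-free
field $A-(-\partial_2\varphi,\partial_1\varphi)$ lie in $2\pi h\mathbb Z$.
The lemma is gauge invariant, so we may assume that
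$A=(-\partial_2\varphi,\partial_1\varphi)$. With $\partial=\partial_z$ and
$\bar\partial=\partial_{\bar z}$, we then have
$$a=2\hbar\,e^{-\varphi/h}\,\bar\partial\,e^{\varphi/h},\qquad
a^\dagger=-2\hbar\,e^{\varphi/h}\,\partial\,e^{-\varphi/h},\qquad
\hbar D=ih\partial_s+\partial_\nu\varphi.$$
Note that $(\varphi-\phi)/h$ is bounded in $C^\infty(\overline\Omega)$.

As $a^\dagger G=0$, we can write $G=e^{\varphi/h}\overline F$, with $F$
holomorphic in $\Omega$ and smooth up to the boundary. By
Lemma~\ref{lem-rec}(i), $\|G\|_{-n-1}\leq C$. Hence, for smooth $f$,
\begin{equation}\label{Fdual}
\Big|\int_{\partial\Omega}Ff\md s\Big|
\leq C\hbar^{-n-1}\|f\|_{C^{n+1}(\partial\Omega)}.
\end{equation}
By Cauchy's formula, $F$ and each of its derivatives are $\cO(\hbar^{-n-1})$
on compact subsets of $\Omega$. On such sets, $G$ and its derivatives are
therefore $\cO(e^{-c/h})$.

Fix a component $\Gamma$ of $\partial\Omega$. Let $\zeta$ be a conformal map
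onto the unit disc from the component of
$(\mathbb C\cup\{\infty\})\setminus\Gamma$ that contains $\Omega$. It is
smooth up to $\Gamma$, with $\zeta'\neq0$ there. Near $\Gamma$ and for
$\eta\in\R$ we define
$$\lambda(z,\eta)=4\bar\partial\varphi+2\eta\,\overline{\zeta'/\zeta}.$$
We have $\partial\lambda=1$, and on $\Gamma$
\begin{equation}\label{defd}
\lambda=2\nu d,\qquad d=\partial_\nu\varphi+\eta|\zeta'|.
\end{equation}
Choose $\varepsilon>0$ with $\partial_\nu\phi\geq4\varepsilon|\zeta'|$ on
$\Gamma$. Then choose $\varrho<1$ close to $1$, so that the sets
$\{\varrho^2\leq|\zeta|<1\}$ lie in $\Omega$ and are disjoint for different
components, and so that on $\mathcal C=\{\varrho\leq|\zeta|\leq1\}$ we have,
for small $h$,
\begin{equation}\label{collar}
\phi\leq2\varepsilon\log|\zeta|,\qquad
|\lambda(z,\eta)|\geq c\langle\eta\rangle\quad(\eta\geq-2\varepsilon).
\end{equation}
Consider the Laurent expansion $F=\sum_{m\in\mathbb Z}c_m\zeta^m$. For fixed
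$h$ it converges in $C^\infty(\mathcal C)$. By (\ref{Fdual}), and by Cauchy's
estimate on $|\zeta|=\varrho^2$,
\begin{equation}\label{cm}
|c_m|\leq C\hbar^{-n-1}\langle m\rangle^{n+1}\quad(m\in\mathbb Z),\qquad
|c_m|\leq C\hbar^{-n-1}\varrho^{2|m|}\quad(m<0).
\end{equation}

\smallskip\noindent
{\it Step 2. An approximate solution of $av=G$.}
For a smooth function $\sigma$ on $\mathcal C$,
\begin{equation}\label{conj}
\begin{split}
a\big(e^{\varphi/h}\bar\zeta^m\sigma\big)
&=\hbar^{-1}e^{\varphi/h}\bar\zeta^m
\big(\lambda(z,hm)+2h\bar\partial\big)\sigma,\\
a^\dagger\big(e^{\varphi/h}\bar\zeta^m\sigma\big)
&=-2\hbar\,e^{\varphi/h}\bar\zeta^m\,\partial\sigma.
\end{split}
\end{equation}
Let $S^l$ be the class of functions on
$\mathcal C\times[-2\varepsilon,\infty[$ whose derivatives of order $j$ in
$\eta$, and of any order in $z,\bar z$, are
$\cO(\langle\eta\rangle^{l-j})$ uniformly in $h$. For a large integer $M$, to
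be fixed in terms of $n$, we take
$$\sigma(z,\eta)=\sum_{l=0}^{M-1}
\big(-2h\lambda^{-1}\bar\partial\big)^l\lambda^{-1}.$$
The sum telescopes when $\lambda+2h\bar\partial$ is applied, and by
(\ref{collar}),
\begin{equation}\label{wkb}
(\lambda+2h\bar\partial)\sigma-1\in h^MS^{-M}.
\end{equation}
By induction, $(\lambda^{-1}\bar\partial)^l\lambda^{-1}$ is a linear
combination of terms
$\lambda^{-l-1-r}\prod_{i=1}^r\bar\partial^{m_i}\lambda$, with $r\geq0$ and
all $m_i\geq1$. Since $\partial\lambda=1$, the operator $\partial$
annihilates the factors $\bar\partial^{m_i}\lambda$, and so lowers the order
of each term by one. Thus
\begin{equation}\label{dsigma}
(-\partial)^j\sigma-j!\,\lambda^{-j-1}\in hS^{-j-2},\qquad j\geq0.
\end{equation}

Let $\chi$ be a cut-off function equal to $1$ near $\Gamma$ and supported in
$\{\varrho<|\zeta|\leq1\}$. We set
$$v_0=\sum_\Gamma\hbar\,\chi\,e^{\varphi/h}
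\sum_{hm\geq-\varepsilon}\bar c_m\,\bar\zeta^m\,\sigma(z,hm),\qquad
\mathfrak r=G-av_0.$$
By (\ref{collar}),
$|e^{\varphi/h}\zeta^m|\leq C|\zeta|^{m+2\varepsilon/h}$ on $\mathcal C$, and
this exponent is at least $\varepsilon/h$ for the terms of $v_0$. The error
$\mathfrak r$ has four parts: the function $(1-\sum\chi)G$, the terms of $G$
with $hm<-\varepsilon$, the terms containing $\bar\partial\chi$, and the
contribution of (\ref{wkb}). The first three are $\cO(e^{-c/h})$ in every
$C^l(\overline\Omega)$, by Step~1, (\ref{cm}) and the bound just stated.
Estimating the fourth term by term, we get, for $M>n+l+2$,
\begin{equation}\label{err}
\|\mathfrak r\|_{C^l(\overline\Omega)}
\leq Ce^{-c/h}+C\hbar^{-n-1}\sum_{m\in\mathbb Z}(h^{-1}+|m|)^{n+1+l-M}
\leq Ch^{M-l-2n-3}.
\end{equation}

\smallskip\noindent
{\it Step 3. Correction to an exact solution.}
Let $\Delta_D$ be the Dirichlet Laplacian in $\Omega$, and put
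$$v_1=2\hbar^{-1}e^{-\varphi/h}\,\partial\,\Delta_D^{-1}
\big(e^{\varphi/h}\mathfrak r\big).$$
Then $av_1=\mathfrak r$, so $v=v_0+v_1$ solves $av=G$. Let $w=w^0+w^1$ be the
corresponding splitting of (\ref{defw}). The function $v_1$ may be large
inside $\Omega$, but we only need its traces. The factor $e^{\varphi/h}$ is
bounded in $\Omega$, the factor $e^{-\varphi/h}$ is bounded on
$\partial\Omega$, and each derivative of these factors costs at most
$Ch^{-1}$. By elliptic regularity and (\ref{err}), we can fix $M$, depending
only on $n$, so that
\begin{equation}\label{w1}
\|w^1\|+\|Dw^1\|+\|a^\dagger w^1\|\leq C\hbar.
\end{equation}

\smallskip\noindent
{\it Step 4. The traces of $w^0$.}
On $\Gamma$ write $\zeta=e^{i\vartheta}$, so that
$\partial_s=|\zeta'|\partial_\vartheta$. We use the standard semi-classical
quantization on the circle,
$\Op_h(\varsigma)e^{-im\vartheta}=\varsigma(\vartheta,hm)e^{-im\vartheta}$.
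Let
$$f_\Gamma=\hbar^{n+1}\sum_{hm\geq-\varepsilon}
\langle hm\rangle^{-n-1}\,\bar c_m\,e^{-im\vartheta},\qquad
\varsigma_0=\frac{e^{\varphi/h}}{n!}\langle\eta\rangle^{n+1}
(-\partial)^n\sigma\Big|_\Gamma.$$
By (\ref{conj}), we have on $\Gamma$
$$w^0=\Op_h(\varsigma_0)f_\Gamma,\qquad
a^\dagger w^0=\hbar\Op_h(\varsigma_1)f_\Gamma,\qquad
\hbar Dw^0=\Op_h(d\,\varsigma_0+h\varsigma_2)f_\Gamma.$$
By (\ref{dsigma}), $\varsigma_0,\varsigma_1,\varsigma_2$ are symbols of order
at most $0$, and $|\varsigma_0|\geq c$ for small $h$. By (\ref{defd}),
$d\geq c\langle\eta\rangle$ for $\eta\geq-2\varepsilon$. Only the values at
$\eta\geq-\varepsilon$ enter these formulas. We may therefore define the
symbols for all $\eta$, with the same properties, by composing with a smooth
map $\R\to[-2\varepsilon,\infty[$ which equals $\eta$ for
$\eta\geq-\varepsilon$ and $|\eta|$ near $-\infty$.

Now $\Op_h(\varsigma_0)^*\Op_h(d\,\varsigma_0+h\varsigma_2)$ is an operator
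of order one whose principal symbol is at least $c\langle\eta\rangle$. We
apply G\aa rding's inequality and the $L^2$ boundedness of operators of order
zero (see \cite{Zw}). With $Z^2=\sum_\Gamma\|f_\Gamma\|^2$, they give, for
small $h$,
$$\langle Dw^0,w^0\rangle\geq c\hbar^{-1}Z^2,\qquad
\|w^0\|+\|a^\dagger w^0\|\leq CZ.$$
Since $D$ is self-adjoint, (\ref{w1}) then yields
$$\langle Dw,w\rangle\geq c\hbar^{-1}Z^2-C\hbar(Z+\hbar),\qquad
\|w\|+\|a^\dagger w\|\leq C(Z+\hbar).$$
These two estimates imply (\ref{comp}).\hfill$\Box$\\

\subsection{End of the proofs}\ \\

\paragraph{\bf Proof of Proposition~\ref{prop-key} for $b\in\Lambda$.}
Let $u$ be a solution with $\|u\|+\|\cN u\|\leq1$, so that $X(u)\leq C$. Let
$w$ be given by Lemma~\ref{lem-comp}, and put
$$Y=\|w\|+\|a^\dagger w\|.$$
By (\ref{abd}), $w_1=\bar\nu aw=2Dw-\nu a^\dagger w$, so $X(w)\leq CY$. The
solution $u-w$ is annihilated by $a^{n+1}$. Lemma~\ref{lem-rec}(ii) thus
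gives $\|u_1-w_1\|\leq C(1+Y)$. Since $u_1=Du+\cN u$, this means that
\begin{equation}\label{Du}
\|Du-2Dw\|\leq C(1+Y).
\end{equation}
Both $u$ and $w$ are exact solutions, so (\ref{green}) and (\ref{abd}) give
$$\langle\cN u,w\rangle=\langle u,\cN w\rangle
=\langle Du,w\rangle-\langle u,\nu a^\dagger w\rangle.$$
Hence $|\langle Du,w\rangle|\leq Y$. Combining this with (\ref{Du}) and
(\ref{comp}), we find
$$c\hbar^{-1}Y^2-C\hbar\leq\langle Dw,w\rangle\leq C(Y+Y^2).$$
For small $h$ this forces $Y\leq C\hbar$. By Lemma~\ref{lem-rec}(i), applied
to $w$,
$$\|u_{n+1}\|_{-n-1}=\|w_{n+1}\|_{-n-1}\leq CX(w)\leq C\hbar.$$
Lemma~\ref{lem-rec}(iii) now gives (\ref{key}). This completes the proof of
Proposition~\ref{prop-key}, and with it that of
Theorem~\ref{thm1}.\hfill$\Box$\\

\paragraph{\bf Proof of Theorem~\ref{thm2}.}
The energy $b=2n+1$ is not critical, and $k=n+1$. By (\ref{psi}) and
(\ref{fact}), the $n+1$ distinct numbers $\xi_j(g)$ are zeros of $y'+gy$.
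They are therefore the roots of the polynomial
$$(\xi-g){\rm H}_n(\xi)-{\rm H}_n'(\xi)
=2^n\big(\xi^{n+1}-g\,\xi^n+\text{terms of lower degree}\big).$$
Their sum equals $g$. (Vieta's formula is used in a similar way in \cite{Ba},
for Laguerre polynomials.) By (\ref{S2}), $\mathcal S(g,2n+1)=-g$, and
(\ref{main}) becomes (\ref{mainL}).\hfill$\Box$\\

\appendix
\section{Boundary coordinates}

Let $s\mapsto x(s)$ be the arc length parametrization of a component of
$\partial\Omega$, oriented as in Subsection~\ref{sub-bd}. For a small fixed
$t_0>0$, the map
$$(s,t)\mapsto x(s)-\hbar t\,\nu(s),\qquad0\leq\hbar t<t_0,$$
parametrizes a neighborhood of that component in $\overline\Omega$. The area
element is $\hbar\mathcal J\md s\md t$, with $\mathcal J=1-\hbar t\kappa(s)$.
Integrating $A$ along the normals gives a gauge transformation which is
trivial on the boundary and removes the normal component of $A$. Since
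${\rm curl}\,A=1$, the remaining one-form is
$$\Big((A\cdot\tau)(x(s))-\hbar t+\tfrac12\hbar^2t^2\kappa(s)\Big)\md s.$$
In this gauge $\cN=-\partial_t$ at $t=0$, and, with $D$ as in (\ref{defD}),
$$H=-\partial_t^2+\hbar\kappa\mathcal J^{-1}\partial_t
+\Big(\mathcal J^{-1}\big(D-t+\tfrac12\hbar t^2\kappa\big)\Big)^2.$$
We expand the square, using $[D,f]=i\hbar\,\partial_sf$,
$\mathcal J^{-1}=1+\cO(\hbar t)$ and $\hbar t<t_0$. This gives
\begin{equation}\label{Herr}
H=-\partial_t^2+(t-D)^2+\hbar\Big(k_1\partial_t+k_2\,tD^2
+k_3\langle t\rangle^2D+k_4\langle t\rangle^3\Big),
\end{equation}
where the functions $k_i(s,t)$ are bounded uniformly in $h$.

\end{document}
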